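\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumptions}
\newtheorem{remark}{Remark}

\title{A nonlocal model of clonal selection: a sharp convergence criterion and global stability under mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clones of leukemic cells compete for a feedback signal that controls their self-renewal. We study the two-compartment model of this competition due to Busse, Gwiazda and Marciniak-Czochra, allowing all coefficients to depend on the clone and the initial data to be arbitrary measures. The mass concentrates on the set where the self-renewal fraction takes its largest value $\bar a>\frac12$. We prove that the signal converges, and that the solution approaches an explicit profile in total variation, whenever the clearance rates on this set differ by a factor of at most $2\bar a/(2\bar a-1)$. The factor is optimal for every $\bar a$: beyond it, two clones can oscillate forever. We then consider the model with mutations, for which local stability of the stationary state was known. We prove global convergence for small mutation rates, including the regime in which the stationary states are singular measures. An example shows that the smallness condition cannot be removed.
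\end{abstract}

\section{Introduction}

An acute leukemia consists of several genetically distinct clones, whose proportions change between diagnosis and relapse \cite{Ding}. Stiehl, Baran, Ho and Marciniak-Czochra \cite{SBHM} described this process by a system of ordinary differential equations, based on the feedback mechanism of \cite{MC}. Each clone has a compartment of dividing cells and a compartment of mature cells, and its own self-renewal fraction $a$, proliferation rate $p$ and clearance rate $d$. The mature cells of all clones consume a signal $s$ that promotes self-renewal.

Labelling the clones by $x\in\Omega$, we write the model for two measures $u_1(t)$ and $u_2(t)$ on $\Omega$, the dividing and the mature cells:
\begin{equation}\label{sys}
\begin{aligned}
\partial_t u_1&=\big(2a(x)s(t)-1\big)p(x)\,u_1,\\
\partial_t u_2&=2\big(1-a(x)s(t)\big)p(x)\,u_1-d(x)\,u_2,\\
s(t)&=\frac1{1+\rho(t)},\qquad \rho(t)=\int_\Omega K(x)\,u_2(t,\D x).
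\end{aligned}
\end{equation}
For finite $\Omega$ this is the system of \cite{SBHM}.

Busse, Gwiazda and Marciniak-Czochra \cite{BGM} analysed \eqref{sys} with constant $p$, $d$ and $K$. Their main theorem gives convergence to a stationary measure carried by the set of maxima of $a$, when this set is one point or has positive Lebesgue measure. The proof compares the total masses with a planar system, for which a Lyapunov function is known from \cite{Getto}. Lorenzi, Marciniak-Czochra and Stiehl \cite{LMS} admitted clone-dependent proliferation rates and any number of maturation stages, with constant $d$ and $K$. Their general theorem identifies the support of weak limits of the time-rescaled solutions along subsequences. With three stages even a single clone may oscillate \cite{KSM}.

The analysis of the model with mutations was left open in \cite{BGM}. Busse, Cuadrado and Marciniak-Czochra \cite{BCM} proved that for small mutation rates it has a unique nontrivial stationary state, and gave conditions for its local asymptotic stability. Independence of the limit from the initial data was observed there numerically.

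We address global convergence for both models. For \eqref{sys} the total masses no longer obey a planar system, even asymptotically, and convergence turns out to be false in general. We find the exact amount of heterogeneity in $d$ that guarantees convergence for all $p$, $K$ and initial data. The main tool is a Lyapunov functional with an exponential weight, chosen to cancel a cubic term of indefinite sign. For the model with mutations we prove global convergence at small mutation rates, with no assumption on the maxima of $a$. Here the difficulty is that the spectral gap of the linear selection--mutation operator is small or absent, so the estimates must not depend on it.

Several ingredients are borrowed. The estimate of the quotient of the two masses follows \cite{BGM}, and the functions $W$ and $V_0$ below come from \cite{Getto}. Weak$*$ compactness of orbits and limits of the form \eqref{limit} appear in the work of Burie, Ducrot and Griette \cite{BDG} on an epidemic model. Our treatment of constant $p$ uses an inequality familiar from absolute stability theory \cite{ZF}. The functionals in Section~\ref{sec:regular} are built from relative entropies in the sense of \cite{MMP}. The alternative between regular and singular stationary states is classical for scalar selection--mutation equations \cite{BB}.

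Section~\ref{sec:main} states the results. Section~\ref{sec:conc} proves concentration of mass, and Section~\ref{sec:mass} proves convergence of $\rho$. Section~\ref{sec:conv} identifies the asymptotic profile and shows that the criterion is sharp. Mutations are treated in Section~\ref{sec:mut}, and Section~\ref{sec:disc} discusses the conclusions. Two auxiliary facts are proved in the Appendix.

\section{Main results}\label{sec:main}

We write $\|\cdot\|$ for the total variation norm. For nonnegative measures on a compact metric space, weak$*$ convergence is equivalent to convergence in the flat (bounded Lipschitz) metric.

\begin{assumption}\label{A1}
The space $\Omega$ is compact and metric. The functions $a,p,d,K$ are continuous and strictly positive, and $a<1$. The initial data $u_1^0,u_2^0$ are finite nonnegative Borel measures, and $u_1^0\neq0$.
\end{assumption}

The Picard--Lindel\"of theorem in the space of finite measures gives a unique solution. It is nonnegative by Duhamel's formula and global because the right-hand side grows at most linearly. Put
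\[
\bar a=\max_{\supp u_1^0}a,\qquad \Omega_a=\{x\in\supp u_1^0:\ a(x)=\bar a\},\qquad \bar\rho=2\bar a-1 .
\]

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} hold and let $(u_1,u_2)$ solve \eqref{sys}.
\begin{itemize}
\item[(i)] If $\bar a\le\frac12$, then $\|u_1(t)\|+\|u_2(t)\|\to0$.
\item[(ii)] If $\bar a>\frac12$, then both masses are bounded and have positive lower limits. The mass outside any neighbourhood of $\Omega_a$ decays exponentially.
\item[(iii)] Suppose that $\bar a>\frac12$ and that either
\begin{equation}\label{H}
\frac{\max_{\Omega_a}d}{\min_{\Omega_a}d}\le\frac{2\bar a}{2\bar a-1}
\end{equation}
or $p$ is constant on $\Omega_a$. Then $\rho(t)\to\bar\rho$ and
\begin{equation}\label{profile}
\|u_1(t)-U(t)\|+\Big\|u_2(t)-\frac pd\,U(t)\Big\|\to0,\qquad U(t)=e^{p(a\sigma(t)-t)}u_1^0,
\end{equation}
where $\sigma(t)$ is the unique real number for which $\int (Kp/d)\,\D U(t)=\bar\rho$.
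\item[(iv)] Under the hypotheses of (iii), if $\Omega_a=\{\bar x\}$, then
\[
(u_1,u_2)\to\frac{\bar\rho}{K(\bar x)}\Big(\frac{d(\bar x)}{p(\bar x)},1\Big)\delta_{\bar x}
\]
in the flat metric. If $u_1^0(\Omega_a)>0$, then $(u_1,u_2)\to(U_\infty,\frac pdU_\infty)$ in total variation, where
\begin{equation}\label{limit}
U_\infty=e^{py_\infty}\mathbf 1_{\Omega_a}u_1^0
\end{equation}
and $y_\infty\in\R$ is determined by $\int(Kp/d)\,\D U_\infty=\bar\rho$.
\end{itemize}
\end{theorem}

Condition \eqref{H} holds automatically if $\Omega_a$ is a point, if $d$ is constant, or if $\max d\le2\min d$. Thus the theorem covers the setting of \cite{BGM} and the two-stage case of \cite{LMS}. The constant in \eqref{H} cannot be improved for any value of $\bar a$.

\begin{theorem}[Sharpness]\label{T2}
Let $\Omega=\{1,2\}$, $K\equiv1$ and $a\equiv\bar a\in(\frac12,1)$. Let the clearance rates satisfy $d_2/d_1>2\bar a/(2\bar a-1)$. Then there are proliferation rates $p_1,p_2>0$ and $u_1^0\in(0,\infty)^2$ such that $\rho(t)$ has no limit for almost every $u_2^0\in(0,\infty)^2$.
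\end{theorem}

\begin{remark}
Formula \eqref{profile} reduces convergence of the measures to convergence of the explicit family $U(t)$. The latter can fail outside the cases in (iv), as it does in the model of \cite{BDG}. Take $p,d,K$ constant and $u_1^0=\sum m_n\delta_{x_n}$, with $a(x_n)$ strictly increasing and with $x_{2n}$ and $x_{2n+1}$ tending to different points. If $m_n$ decreases fast enough, each atom in turn carries almost all of $U(t)$. Note also that $u_2^0$ does not enter \eqref{limit}; the formula for the limit of $u_2$ in the arXiv version of \cite[Theorem 1(ii)]{BGM} should be corrected accordingly.
\end{remark}

Following \cite{BCM}, we include mutations at rate $\eps>0$ by replacing the first equation of \eqref{sys} with
\begin{equation}\label{mut}
\partial_tu_1=(2as-1)p\,u_1+\eps p\,(Qu_1-u_1),\qquad (Qu)(\D x)=\Big(\int_\Omega\kappa(x,y)\,u(\D y)\Big)q(\D x).
\end{equation}

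\begin{assumption}\label{A2}
Assumptions \ref{A1} hold with constant $p,d,K$. The probability measure $q$ has support $\Omega$. The kernel $\kappa$ is continuous and strictly positive, and $\int\kappa(x,y)q(\D x)=1$ for all $y$. For this model $\bar a=\max_\Omega a$ and $\Omega_a=\{a=\bar a\}$, and we assume $\bar a>\frac12$.
\end{assumption}

\begin{theorem}[Global convergence with mutations]\label{T3}
Let Assumptions \ref{A2} hold and put $I=\int(\bar a-a)^{-1}\D q\in(0,\infty]$. There is $\eps_0>0$ with the following property. For each $0<\eps<\eps_0$ there is $\bar\vt\in[\bar a/(1+\eps),\bar a]$ such that all solutions with $u_1^0\ne0$ satisfy
\[
\|u_1(t)\|\to\frac dp\,\frac{2\bar\vt-1}K,\qquad \|u_2(t)\|\to\frac{2\bar\vt-1}K .
\]
\begin{itemize}
\item[(i)] If $I=\infty$, there is a unique nonzero stationary solution. It has continuous densities with respect to $q$, and all these solutions converge to it in total variation.
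\item[(ii)] If $I<\infty$, then $\bar\vt=\bar a/(1+\eps)$. Every weak$*$ limit point of such a solution is stationary and gives positive mass to the $q$-null set $\Omega_a$. If $\Omega_a$ is a point, the nonzero stationary solution is unique and attracts all these solutions in the flat metric.
\end{itemize}
\end{theorem}

Case (i) includes every finite $\Omega$. It also includes every Lipschitz function $a$ on an interval with normalised Lebesgue measure $q$, and hence the setting of \cite{BCM}. Some smallness of $\eps$ is necessary, and $\eps_0$ has to depend on the coefficients.

\begin{theorem}[Oscillations caused by mutations]\label{T4}
For every $0<\eps\le\frac13$ there are coefficients on $\Omega=\{1,2\}$ satisfying Assumptions \ref{A2} for which the unique nonzero stationary solution is unstable, and $\rho(t)$ has no limit for almost all positive initial data.
\end{theorem}

In the proofs we use $u=Ku_1$ and $v=Ku_2$, which solve the same equations with $K=1$. We put $N=\|u\|$, so that $N$ and $\rho=\|v\|$ are the two masses. The subscripts $\min$ and $\max$ refer to extrema over $\Omega$. The proof of Theorem~\ref{T1} has three steps.

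\medskip\noindent\emph{Step 1. Boundedness of the masses.}

\begin{lemma}\label{L1}
There are $c_1>0$ and $M\ge1$, depending only on $a,p,d$, such that $c_1N\le\rho$ and $N,\rho\le M$ for all large $t$. This holds for \eqref{sys} and, with the same constants, for the model with mutations.
\end{lemma}

\noindent\emph{Step 2. Concentration and persistence.}

\begin{lemma}\label{L2}
Let $(u,v)$ solve \eqref{sys} with $\bar a>\frac12$. The mass of $u$ and $v$ outside any neighbourhood of $\Omega_a$ decays exponentially, and $\liminf N>0$.
\end{lemma}

\noindent\emph{Step 3. Rigidity of the limiting dynamics.} Put
\[
g(\rho)=\frac{2\bar a}{1+\rho}-1,\qquad G=1-g>0 .
\]
Time translates of a solution accumulate on solutions of the following problem, posed for all real times.

\begin{proposition}\label{P}
Let the hypotheses of Theorem \ref{T1}(iii) hold, and let $\mu\ne0$ be a finite nonnegative measure on $\Omega_a$. Suppose that $y$ and $\rho\geq0$ are bounded continuous functions on $\R$ with
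\begin{equation}\label{entire}
y'=g(\rho),\qquad \rho(t)=\int \hat v(t,x)\,\mu(\D x),\qquad
\hat v(t,x)=\int_{-\infty}^te^{-d(x)(t-\tau)}G(\rho(\tau))\,p(x)e^{p(x)y(\tau)}\,\D\tau .
\end{equation}
Then $\rho\equiv\bar\rho$.
\end{proposition}

\section{Proof of mass concentration}\label{sec:conc}

\subsection{Bounds for the masses}

\begin{proof}[Proof of Lemma \ref{L1}]
Mutations conserve mass, so in both models
\[
N'=\int(2as-1)p\,\D u,\qquad \rho'=\int2(1-as)p\,\D u-\int d\,\D v .
\]
Hence $|N'|\le p_{\max}N$ and
\[
(\rho/N)'\ge2(1-a_{\max})p_{\min}-(d_{\max}+p_{\max})\,\rho/N .
\]
This gives $\rho\ge c_1N$ for $t\ge1$. If $t\geq 1$ and $N\ge1/c_1$, then $s\le\frac12$ and $N'\le-(1-a_{\max})p_{\min}N$. Thus $\limsup N\le1/c_1$. The bound for $\rho$ follows from
\begin{equation}\label{rhoup}
\rho'\le2p_{\max}N-d_{\min}\rho .\qedhere
\end{equation}
\end{proof}

The next criterion also applies to both models.

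\begin{lemma}\label{L3}
Let $n$ be a $C^1$ function with $0<n\le N$ and $N-n\to0$, and let $\rho_0,\gamma_0>0$. Suppose that for large $t$ we have $n'\ge-p_{\max}n$, and $n'\ge\gamma_0 n$ whenever $\rho\le\rho_0$. Then $\liminf N\ge c$, where $c>0$ depends only on $\rho_0,a,p,d$.
\end{lemma}

\begin{proof}
Put $n_0=\rho_0d_{\min}/(8p_{\max})$ and choose $T$ with $Me^{-d_{\min}T}\le\rho_0/2$. For large times $N\le n+n_0$. If $t$ is large and $n\le n_0$ on $[t-T,t]$, then \eqref{rhoup} gives $\rho(t)\le\rho_0$, so $n'(t)\ge\gamma_0 n(t)$. Consequently $n$ cannot stay below $n_0$ forever. After reaching $n_0$ it can decrease below this level only for a time $T$, so it stays above $n_0e^{-p_{\max}T}$.
\end{proof}

\subsection{Selection of the largest self-renewal fraction}

\begin{proof}[Proof of Lemma \ref{L2}]
With $S(t)=2\int_0^ts\,\D\tau$ we have
\begin{equation}\label{explicit}
u(t)=e^{p(aS(t)-t)}u(0).
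\end{equation}
For $0<a'<\bar a$ the set $\{a>a'\}$ has positive initial mass. Since $N$ is bounded, $a'S(t)-t$ is bounded above. Therefore $\limsup S(t)/t\le1/\bar a$.

Outside an open neighbourhood of $\Omega_a$, the function $a$ is bounded away from $\bar a$ on $\supp u(0)$. By \eqref{explicit} the mass of $u$ there decays exponentially. The second equation of \eqref{sys} gives the same for $v$. Finally, fix $a_0\in(\frac12,\bar a)$ and apply Lemma~\ref{L3} with $n=u(\{a>a_0\})$ and $\rho_0=a_0-\frac12$.
\end{proof}

\section{Proof of convergence of the total mass}\label{sec:mass}

We prove Proposition~\ref{P}. Write $r=\rho-\bar\rho$, so that $r\ge-\bar\rho>-\bar a$, and
\begin{equation}\label{chi}
g=-\frac r{1+\rho},\qquad G=\frac{1+\rho+r}{1+\rho},\qquad
\chi(r):=-\frac gG=\frac r{2(\bar a+r)},\qquad W(r):=\int_0^r\chi .
\end{equation}
The function $\chi$ is increasing and strictly concave on $(-\bar a,\infty)$, with $\chi(0)=0$. Hence $W\ge0$, and $(r\chi-2W)'=r\chi'-\chi<0$ for $r\ne0$. It follows that $r\chi-2W$ has the sign of $-r$, that is,
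\begin{equation}\label{sign}
g\cdot(r\chi-2W)>0\qquad\text{for }r\ne0 .
\end{equation}
Define
\[
F(y)=\int pe^{py}\,\D\mu,\qquad R(y)=\int\frac pd\,e^{py}\,\D\mu,\qquad D(t)=\int d\,\hat v\,\D\mu .
\]
Then $\rho'=GF(y)-D$, so $\rho$ is Lipschitz. The function $R$ increases strictly from $0$ to $\infty$. Let $y_*$ be the solution of $R(y_*)=\bar\rho$.

Under each of the two hypotheses we construct a bounded function $\LL(t)\ge0$ with the following properties:
\begin{itemize}
\item[(a)] $\LL'\le-\Theta(r)$, where $\Theta$ is continuous, nonnegative and vanishes only at $0$;
\item[(b)] if $(y,\rho)\to(y_*,\bar\rho)$ as $t\to-\infty$, then $\LL\to0$ as $t\to-\infty$.
\end{itemize}
This suffices. By (a), $\Theta(r)$ is integrable on $\R$, and it is uniformly continuous, so $r\to0$ as $t\to-\infty$. Then $y'\to0$ and $G\to1$, and \eqref{entire} shows that $\rho-R(y)\to0$. Hence $y\to y_*$, and $\LL(-\infty)=0$ by (b). A nonnegative nonincreasing function with this limit vanishes identically. Thus $r\equiv0$ by (a).

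\subsection{Clearance rates satisfying \eqref{H}}

Put $d_-=\min_{\Omega_a}d$. Condition \eqref{H} gives
\begin{equation}\label{Dbound}
D\le d_-\frac{1+\bar\rho}{\bar\rho}\,\rho .
\end{equation}
We use the weight $e^{ky}$, with
\[
k=2d_-\frac{1-\bar\rho}{\bar\rho}>0 .
\]
For $x\in\Omega_a$ let $w=\hat v+e^{py}$ and $h(y)=(1+p/d)e^{py}$; the dependence on $x$ is suppressed. Since $G+g=1$,
\[
\partial_tw=d\,\big(h(y)-w\big).
\]
As $w$ is bounded on $\R$, it is a weighted average of the past values of $h(y)$. Therefore $w=h(\xi)$ for a unique $\xi=\xi(t,x)\in[\inf y,\sup y]$. Define
\[
E(t,x)=\int_\xi^ye^{k\eta}\big(h(\eta)-w\big)\,\D\eta\ \ge0 .
\]
The integrand vanishes at $\eta=\xi$, and $\partial_tw$ has the sign of $y-\xi$. Hence
\begin{equation}\label{storage}
\partial_tE=e^{ky}g\,\big(h(y)-w\big)-\partial_tw\int_\xi^ye^{k\eta}\D\eta\le e^{ky}g\,\Big(\frac pde^{py}-\hat v\Big).
\end{equation}
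Our functional is
\[
\LL=e^{ky}W(r)+\int(d-d_-)E\,\D\mu+d_-\int_{y_*}^ye^{k\eta}\big(R(\eta)-\bar\rho\big)\,\D\eta .
\]
All three terms are bounded and nonnegative. Property (b) holds because $y\to y_*$ implies $\xi\to y_*$, uniformly in $x$.

We differentiate the three terms. Using $\chi G=-g$, $-\chi=g+g^2/G$ and \eqref{storage}, we find that their derivatives, divided by $e^{ky}$, are at most
\[
kgW-gF+gD+\frac{g^2D}G,\qquad g\,(F-d_-R-D+d_-\rho),\qquad g\,d_-(R-\bar\rho),
\]
respectively. Adding these,
\[
e^{-ky}\LL'\le kgW+\frac{g^2D}G+d_-gr .
\]
By \eqref{chi}, $gr=-g^2(1+\rho+r)/G$. Together with \eqref{Dbound} this gives
\[
\frac{g^2D}G+d_-gr\le\frac{d_-g^2}G\Big(\frac{1+\bar\rho}{\bar\rho}\rho-1-\rho-r\Big)
=\frac{d_-g^2}G\,\frac{1-\bar\rho}{\bar\rho}\,r=-\frac k2\,g\,r\chi .
\]
The last expression is cubic in $r$ and changes sign. The term $kgW$, produced by the weight, compensates for it:
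\[
\LL'\le-\frac k2\,e^{ky}\,g\,(r\chi-2W).
\]
Since $y$ is bounded, \eqref{sign} gives (a).

\subsection{Constant proliferation rate}

Let $p$ be constant on $\Omega_a$, and put $\beta=(\int d^{-1}\D\mu)^{-1}$. Then $pe^{py_*}=\beta\bar\rho$. Lemma~\ref{LA} in the Appendix inverts the convolution in \eqref{entire}. It provides $\alpha>0$ and a finite nonnegative measure $\nu$ on $[d_{\min},d_{\max}]$ such that
\[
Gpe^{py}=\alpha\rho'+\beta\rho+\int(r-r_\ell)\,\nu(\D\ell),\qquad r_\ell(t)=\int_0^\infty\ell e^{-\ell\tau}r(t-\tau)\,\D\tau .
\]
Take
\[
\LL=\alpha W(r)+\int W(r_\ell)\,\frac{\nu(\D\ell)}\ell+\int_{y_*}^y\big(pe^{p\eta}-\beta\bar\rho\big)\,\D\eta .
\]
This function is bounded and nonnegative, and it satisfies (b). We have $r_\ell'=\ell(r-r_\ell)$, and $\chi(r_\ell)(r-r_\ell)\le\chi(r)(r-r_\ell)$ because $\chi$ is increasing. Therefore
\[
\LL'\le\chi(r)\big(Gpe^{py}-\beta\rho\big)+g\big(pe^{py}-\beta\bar\rho\big)
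=-\beta\chi(r)(\rho-\bar\rho G)=-\beta r\chi(r)\Big(1-\frac{\bar\rho}{1+\rho}\Big).
\]
Since $\bar\rho<1$, this gives (a) and completes the proof of Proposition~\ref{P}.\qed

\section{Proof of the convergence result}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) For large $t$, Lemma~\ref{L1} gives $N'\le(s-1)p_{\min}N\le-p_{\min}c_1N^2/(1+c_1N)$. Thus $N\to0$, and $\rho\to0$ by \eqref{rhoup}.

(ii) This follows from Lemmas \ref{L1} and \ref{L2}.

(iii) Let $t_n\to\infty$. Along a subsequence, $u(t_n)\to\mu$ weakly$*$ and $\rho(t_n+\cdot)\to\rho^*$ locally uniformly on $\R$. By (ii), $\mu$ is nonzero and carried by $\Omega_a$. By \eqref{explicit},
\[
u(t_n+t)\to e^{py(t)}\mu\quad\text{weakly}*,\qquad y(t)=\int_0^tg(\rho^*)\,\D\tau .
\]
The masses of these limits lie between two positive constants, so $y$ is bounded on $\R$. Dominated convergence in Duhamel's formula for $v$ shows that $(y,\rho^*)$ satisfies \eqref{entire}. Hence $\rho^*\equiv\bar\rho$ by Proposition~\ref{P}. As the sequence was arbitrary, $\rho(t)\to\bar\rho$.

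Together with (ii) this gives $\|(2as-1)u\|\to0$. The identity
\[
(\partial_t+d)\Big(v-\frac pdu\Big)=-(2as-1)\,p\Big(1+\frac pd\Big)u
\]
then yields $\|v-\frac pdu\|\to0$. In particular $\int(p/d)\,\D u\to\bar\rho$. For each $t$, the function
\[
\sigma\mapsto\log\int\frac pd\,e^{p(a\sigma-t)}\,\D u(0)
\]
has derivative at least $\min(pa)>0$. Hence $\sigma(t)$ is well defined and $S(t)-\sigma(t)\to0$. Now \eqref{profile} follows from \eqref{explicit}.

(iv) The statement for $\Omega_a=\{\bar x\}$ follows from (ii) and (iii). Suppose that $u_1^0(\Omega_a)>0$ and put $y(t)=\bar a\sigma(t)-t$. Then
\[
U(t)=\exp\Big(p\,\frac a{\bar a}\,y(t)-p\Big(1-\frac a{\bar a}\Big)t\Big)u_1^0 .
\]
Since $U(t)(\Omega_a)$ is bounded, $y$ is bounded above. By dominated convergence, $U(t)(\Omega\setminus\Omega_a)\to0$. Thus $\int_{\Omega_a}(Kp/d)e^{py(t)}\D u_1^0\to\bar\rho$, which forces $y(t)\to y_\infty$.
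\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\theta=(2\bar a-1)/(2\bar a)$, so that $d_1<\theta d_2$. Choose $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=\theta$ and
\begin{equation}\label{choice}
(1-\theta_1)d_1<\theta_2d_2 ;
\end{equation}
any sufficiently small $\theta_1$ will do. Give clone $i$ the initial mass $2\bar a\theta_id_i/p_i$ of dividing cells. With $y=\int_0^tg(\rho)\,\D\tau$, system \eqref{sys} becomes
\[
y'=g(v_1+v_2),\qquad v_i'=2\bar a\theta_id_i\,G(v_1+v_2)\,e^{p_iy}-d_iv_i\quad(i=1,2).
\]
Its unique equilibrium is $y=0$, $v_i=2\bar a\theta_i$. Since $g'(\bar\rho)=-1/(2\bar a)$, the characteristic polynomial there is
\[
(\lambda+d_1)(\lambda+d_2)\Big(\lambda+\sum_{i=1}^2\theta_id_i\frac{p_i-\lambda}{\lambda+d_i}\Big)=\lambda^3+b_2\lambda^2+b_1\lambda+b_0,
\]
with the positive coefficients
\begin{gather*}
b_2=(1-\theta_1)d_1+(1-\theta_2)d_2,\qquad
b_1=(1-\theta)d_1d_2+\theta_1d_1p_1+\theta_2d_2p_2,\\
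b_0=d_1d_2(\theta_1p_1+\theta_2p_2).
\end{gather*}
Take $p_2=1$ and let $p_1\to\infty$. Then
\[
b_1b_2-b_0=\theta_1d_1p_1\big((1-\theta_1)d_1-\theta_2d_2\big)+O(1),
\]
which is negative for large $p_1$ by \eqref{choice}. By Lemma~\ref{LB}, the points attracted to the equilibrium lie on countably many $C^1$ curves. These meet the plane $\{y=0\}$ of initial data in a set of planar measure zero.

It remains to see that convergence of $\rho$ implies convergence to the equilibrium. By Theorem~\ref{T1}(ii), $y$ is bounded, so the limit of $\rho$ must be $\bar\rho$. Then $y'\to0$ and $v_i-2\bar a\theta_ie^{p_iy}\to0$. Summing over $i$ gives $y\to0$, as required.
\end{proof}

\section{Extension to the model with mutations}\label{sec:mut}

Throughout this section Assumptions \ref{A2} hold, and auxiliary notation is introduced afresh. The constants $c,C>0$ depend neither on $\eps$ nor on the solution. Let $\kappa_\pm$ be the maximum and minimum of $\kappa$, and put
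\[
\Lambda=\frac{\kappa_+}{\kappa_-},\qquad z=\bar a-a,\qquad \delta=\frac dp,\qquad
\vt=\frac{1+\rho}2,\qquad A=\frac1N\int a\,\D u .
\]
We use the time variable $\tau=2p\int_0^ts\,\D t'$, which is comparable to $t$ by Lemma~\ref{L1}. Primes now denote derivatives in $\tau$. The model gives
\begin{gather}
u'=\big(a-(1+\eps)\vt\big)u+\eps\vt\,Qu,\label{u}\\
N'=(A-\vt)N,\qquad \vt'=\Big(\vt-\frac A2\Big)N-\delta\vt\Big(\vt-\frac12\Big).\label{planar}
\end{gather}
The measure $w=u\exp\int_0^\tau((1+\eps)\vt-\bar a)$ satisfies
\begin{equation}\label{w}
w'=-zw+\eta\,Qw,\qquad \eta=\eps\vt .
\end{equation}
For large $\tau$ we have $\eps/2\le\eta\le\eps M$. We write $m=\|w\|$ and $F(\zeta)=q(\{z\le\zeta\})$, and note that $F(\zeta)>0$ for $\zeta>0$. For $\zeta>0$ put $L_\zeta=w(\{z\le\zeta\})$. By \eqref{w}, $e^{\zeta\tau}L_\zeta(\tau)$ is nondecreasing.

\subsection{A priori estimates and limit solutions}

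\begin{lemma}\label{L4}
For each $\zeta>0$ there is $C_\zeta$, independent of $\eps$ and of the solution, such that
\begin{equation}\label{back}
m(\sigma)\le C_\zeta e^{\zeta(\tau-\sigma)}m(\tau)\qquad\text{for all sufficiently large }\sigma\text{ and all }\tau\geq\sigma .
\end{equation}
Moreover, $\limsup_{\tau\to\infty}(\bar a-A)\le2\zeta+\eps MC_\zeta/\zeta$. For small $\eps$, $\liminf N\ge c$.
\end{lemma}

\begin{proof}
Let $H=m-L_\zeta$. By \eqref{w},
\[
L_\zeta'\ge-\zeta L_\zeta+\eta\kappa_-F(\zeta)m,\qquad H'\le-\zeta H+\eta m .
\]
Hence $e^{\zeta\tau}(\kappa_-F(\zeta)H-L_\zeta)$ is nonincreasing. On the other hand,
\[
L_\zeta(\tau)\ge L_{\zeta/2}(\tau)\ge e^{-\zeta(\tau-1)/2}L_{\zeta/2}(1)>0\qquad(\tau\ge1).
\]
So $\kappa_-F(\zeta)H\le2L_\zeta$ for large $\tau$. That is, $m\le C_\zeta L_\zeta$ with $C_\zeta=1+2/(\kappa_-F(\zeta))$. The monotonicity of $e^{\zeta\tau}L_\zeta$ gives \eqref{back}.

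Duhamel's formula and \eqref{back} now yield, for fixed large $\sigma$,
\[
w(\tau)(\{z>2\zeta\})\le C_\zeta\Big(e^{-\zeta(\tau-\sigma)}+\frac{\eps M}\zeta\Big)m(\tau).
\]
Since $z\le1$, the bound for $\bar a-A$ follows. Fix $a_0\in(\frac12,\bar a)$. For small $\eps$ we obtain $A\ge a_0$ at large times, and Lemma~\ref{L3} applies with $n=N$.
\end{proof}

Let $\tau_n\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $(u,\vt)(\tau_n+\cdot)$ converges locally uniformly on $\R$, with the weak$*$ topology for $u$. The operator $Q$ maps weak$*$ convergent sequences to norm convergent ones. Passing to the limit in Duhamel's formula, we obtain a solution of \eqref{u}--\eqref{planar} on $\R$, which we call a \emph{limit solution}. For small $\eps$, limit solutions have three properties:
\begin{itemize}
\item $(N,\vt)$ takes values in the fixed compact set $[c,M]\times[\frac12,M]$;
\item $\sup_\R(\bar a-A)\to0$ as $\eps\to0$, uniformly over all limit solutions;
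\item \eqref{back} holds for all $\zeta>0$ and all real $\sigma\le\tau$.
\end{itemize}
In Duhamel's formula for $w$, the term $e^{-z(\tau-\sigma)}w(\sigma)$ decreases as $\sigma\to-\infty$. By \eqref{back}, its limit vanishes on $\{z>2\zeta\}$ for every $\zeta>0$. Therefore
\begin{equation}\label{rep}
w(\tau)=\alpha+\int_0^\infty e^{-zt}\,(\eta Qw)(\tau-t)\,\D t,
\end{equation}
where $\alpha\ge0$ is a measure on $\Omega_a$ that does not depend on $\tau$.

Given $\bar\vt\in[\bar a/(1+\eps),\bar a]$, we write
\[
\bar N=\delta(2\bar\vt-1),\qquad b=\vt-\bar\vt,\qquad Z=(N-\bar N,b).
\]

\begin{lemma}\label{L5}
For small $\eps$ there is a smooth function $V(N,\vt)$ such that, along limit solutions,
\[
c|Z|^2\le V\le C|Z|^2,\qquad V'\le-cV+C(A-\bar\vt)^2 .
\]
In particular, $\sup_\R|Z|\le C\sup_\R|A-\bar\vt|$.
\end{lemma}

\begin{proof}
Enlarge the compact rectangle above so that it contains $(\bar N,\bar\vt)$ for all small $\eps$. The function
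\[
H(\vt)=\frac{\delta\vt(\vt-\frac12)}{\vt-\bar\vt/2}=\delta\vt\Big(1-\frac{1-\bar\vt}{2\vt-\bar\vt}\Big)
\]
has derivative between $c$ and $C$ on $[\frac12,M]$, and $H(\bar\vt)=\bar N$. If $A$ is replaced by $\bar\vt$, system \eqref{planar} reads $N'=-bN$, $\vt'=(\vt-\bar\vt/2)(N-H(\vt))$. Along this system the function
\[
V_0=N-\bar N-\bar N\log\frac N{\bar N}+\int_{\bar\vt}^\vt\frac{\xi-\bar\vt}{\xi-\bar\vt/2}\,\D\xi
\]
satisfies $V_0'=-b\,(H(\vt)-\bar N)\le-cb^2$. Also $-\big((N-\bar N)b\big)'\le-c(N-\bar N)^2+Cb^2$. For a small fixed $c_2>0$, the function $V=V_0-c_2(N-\bar N)b$ is thus comparable to $|Z|^2$ and satisfies $V'\le-c|Z|^2$. Restoring $A$ adds at most $C|Z||A-\bar\vt|$ to $V'$, and Young's inequality gives the differential inequality. Integrating it from $-\infty$ gives the last assertion.
\end{proof}

\subsection{Regular stationary states}\label{sec:regular}

\begin{proof}[Proof of Theorem \ref{T3} for $I=\infty$]
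\emph{The stationary state.} We proceed as in \cite{BB,BCM}. For $\vt>\bar a/(1+\eps)$, the operator
\[
\psi\mapsto\eps\vt\int\frac{\kappa(\cdot,y)\psi(y)}{(1+\eps)\vt-a(y)}\,q(\D y)
\]
is compact and strongly positive on $C(\Omega)$. By the Krein--Rutman theorem, its spectral radius is a simple eigenvalue with a positive eigenfunction, and so depends continuously on $\vt$. The radius tends to infinity as $\vt\downarrow\bar a/(1+\eps)$, because $I=\infty$. At $\vt=\bar a$ it is at most $1$, as one sees by integrating the eigenvalue equation against $q$. Hence it equals $1$ at some $\bar\vt\in(\bar a/(1+\eps),\bar a]$. We obtain a probability measure $\pi$, with a continuous positive density with respect to $q$, such that
\[
J\pi=\eps\bar\vt\,Q\pi,\qquad J=(1+\eps)\bar\vt-a>0 .
\]
Integration gives $\int J\,\D\pi=\eps\bar\vt$ and $\int a\,\D\pi=\bar\vt$. We shall show that every limit solution equals $(\bar N\pi,\bar\vt)$.

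\smallskip\emph{Bounds for the density.} Choose $r>0$ with $\frac\eps2\kappa_-\int(z+r)^{-1}\D q\ge1$. By \eqref{w},
\[
\Big(\int\frac{\D w}{z+r}\Big)'\ge r\int\frac{\D w}{z+r},\qquad m'\le\eps Mm .
\]
Thus $e^{-\eps Mt}m(\tau)\le m(\tau-t)\le C(\eps)e^{-rt}m(\tau)$ for $t\ge0$. It follows that $\alpha=0$ in \eqref{rep}. It also follows that $f=\D u/\D\pi$ is continuous and lies between two positive constants on $\R\times\Omega$. These constants may depend on $\eps$; they will not enter the choice of $\eps_0$. Equation \eqref{u} becomes
\begin{equation}\label{f}
f'=J\Big(\frac\vt{\bar\vt}Pf-f\Big)-(1+\eps)bf,\qquad
P(x,\D y)=\frac{\kappa(x,y)\pi(\D y)}{\int\kappa(x,y')\pi(\D y')} .
\end{equation}
The Markov kernel $P$ satisfies $\Lambda^{-1}\pi\le P(x,\cdot)\le\Lambda\pi$. By Doeblin's theorem it has an invariant probability measure $\gamma$, and then $\Lambda^{-1}\pi\le\gamma\le\Lambda\pi$. Both marginals of $\Gamma(\D x,\D y)=\gamma(\D x)P(x,\D y)$ equal $\gamma$, and $\Gamma\ge\Lambda^{-2}\pi\otimes\pi$. Put
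\[
\omega=\frac\gamma J,\qquad \Sigma^2=\int(f-N)^2\,\D\pi,\qquad Y=\exp\Big(2(1+\eps)\int_0^\tau b\Big).
\]
Since $\int(a-\bar\vt)^2\D\pi\le\int z^2\D\pi\le\int z\,\D\pi=\bar a-\bar\vt\le\eps$, we have
\begin{equation}\label{Asmall}
(A-\bar\vt)^2=\frac1{N^2}\Big(\int(a-\bar\vt)(f-N)\,\D\pi\Big)^2\le C\eps\,\Sigma^2 .
\end{equation}

\smallskip\emph{A nonincreasing functional.} Let $E=\int f^2\D\omega$ and $B=\int f\,Pf\,\D\gamma$. By \eqref{f},
\[
E'+2(1+\eps)bE=-\iint\big(f(x)-f(y)\big)^2\D\Gamma+\frac{2b}{\bar\vt}B\le-2\Lambda^{-2}\Sigma^2+\frac{2b}{\bar\vt}B .
\]
We have $|Pf-N|\le\Lambda\Sigma$, $\int f\,\D\gamma\le\Lambda N$ and $|\int f\,\D\gamma-N|\le\Lambda\Sigma$. Hence $|B-\bar N^2|\le C(\Sigma+|Z|)$. With $E_0=\bar N^2/((1+\eps)\bar\vt)$ we obtain
\[
\big(Y(E-E_0)\big)'\le Y\Big(-2\Lambda^{-2}\Sigma^2+\frac{2b}{\bar\vt}(B-\bar N^2)\Big)\le Y\big(-\Lambda^{-2}\Sigma^2+C|Z|^2\big).
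\]
By Lemma~\ref{L5} and the properties of limit solutions, $\sup|b|\to0$ as $\eps\to0$. For small $\eps$, Lemma~\ref{L5} and \eqref{Asmall} therefore give
\[
(YV)'\le Y\big(-c|Z|^2+C\eps\Sigma^2\big).
\]
We first fix a large constant $C_1$ and then take $\eps$ small. This yields
\begin{equation}\label{Lmut}
\LL:=Y\,(E-E_0+C_1V),\qquad \LL'\le-cY\big(\Sigma^2+|Z|^2\big).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
E\ge\frac{(\int f\,\D\gamma)^2}{\int J\,\D\gamma}\ge\frac{N^2}{\Lambda^3\eps\bar\vt}\ge2E_0
\]
for small $\eps$. So $\LL/Y$ lies between two positive constants.

\smallskip\emph{A nondecreasing functional.} Let $\mathcal G=\int\log f\,\D\omega$, a bounded function of $\tau$. Since $\Gamma$ has equal marginals, Jensen's inequality gives $\int(Pf/f)\,\D\gamma\ge1$. By \eqref{f},
\[
\mathcal G'\ge-\Big((1+\eps)\|\omega\|-\frac1{\bar\vt}\Big)b=-\frac b{\bar\vt}\int a\,\D\omega .
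\]
Hence, for some number $\beta>0$,
\begin{equation}\label{G}
\mathcal G+\beta\log Y\quad\text{is nondecreasing.}
\end{equation}

\smallskip\emph{Conclusion.} For $\sigma\le\tau$, the quotient $Y(\tau)/Y(\sigma)$ is bounded above by \eqref{Lmut} and bounded away from zero by \eqref{G}. Thus $Y$ lies between two positive constants on $\R$. By \eqref{Lmut}, the Lipschitz function $\Sigma^2+|Z|^2$ is integrable on $\R$, so it tends to $0$ as $\tau\to\pm\infty$. Therefore $f\to\bar N$ in $L^2(\pi)$ at both ends, and each of $E$, $V$ and $\mathcal G$ has equal limits at $+\infty$ and $-\infty$.

Since $\LL$ is monotone, the limits $Y(\pm\infty)$ exist. We have $Y(+\infty)\le Y(-\infty)$ by \eqref{Lmut}, and the opposite inequality by \eqref{G}. So $\LL$ is constant, and $\Sigma$ and $Z$ vanish identically.

We have shown that every solution satisfies $\vt\to\bar\vt$ and $u\to\bar N\pi$ weakly$*$. Then $Qu\to\bar NQ\pi$ in norm. As $\min J>0$, Duhamel's formula for \eqref{u} gives $\|u-\bar N\pi\|\to0$. The equation for $v$ gives $v\to\delta^{-1}(2-a/\bar\vt)\bar N\pi$ in norm. Uniqueness of the nonzero stationary solution follows from this convergence.
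\end{proof}

\subsection{Singular stationary states}

\begin{proof}[Proof of Theorem \ref{T3} for $I<\infty$]
Here $q(\Omega_a)=0$. We assume $\eps M\kappa_+I\le\frac16$ and consider a limit solution. We first show that $\alpha\ne0$ and that $m$ is bounded.

\smallskip\emph{Choice of a threshold.} For small $\zeta_0>0$, let $\zeta$ maximise the upper semicontinuous function $\sqrt{F(\xi)}-\xi/\sqrt{\zeta_0}$ over $\xi\in[\zeta_0,4\zeta_0]$. Since $I<\infty$, we have $F(4\zeta_0)=o(\zeta_0)$. Comparison with $\xi=\zeta_0$ shows that $\zeta\le2\zeta_0$ when $\zeta_0$ is small. Put
\[
\Omega'=\{x:\ F(z(x))\ge4F(\zeta)\}\subset\{z>\zeta\}.
\]
Then $q(\Omega\setminus\Omega')\le4F(\zeta)$. On $\Omega'\cap\{z\le4\zeta_0\}$, the choice of $\zeta$ gives
\[
z-\zeta\ge\sqrt{\zeta_0}\big(\sqrt{F(z)}-\sqrt{F(\zeta)}\big)\ge\tfrac12\sqrt{\zeta_0F(z)} .
\]
On $\{z>4\zeta_0\}$ we have $z-\zeta\ge z/2$. Since $\int_{\{z\le4\zeta_0\}}F(z)^{-1/2}\D q\le2\sqrt{F(4\zeta_0)}$, it follows that for small $\zeta_0$
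\begin{equation}\label{thresh}
\int_{\Omega'}\frac{\D q}{z-\zeta}\le4\sqrt{F(4\zeta_0)/\zeta_0}+2I\le3I .
\end{equation}

\smallskip\emph{Boundedness of $m$.} Define
\[
h(\tau,\xi)=\int_0^\infty e^{-\xi t}(\eta m)(\tau-t)\,\D t\quad(\xi>0),\qquad m_\zeta(\tau)=\sup_{t\ge0}e^{-\zeta t}m(\tau-t).
\]
Both are finite by \eqref{back}, and $h$ decreases in $\xi$. By \eqref{rep},
\[
\kappa_-h(\tau,z)\,q\le w(\tau)-\alpha\le\kappa_+h(\tau,z)\,q .
\]
In particular $L_\zeta\ge\kappa_-F(\zeta)h(\tau,\zeta)$. Hence the $w$-mass of $\{z>\zeta\}\setminus\Omega'$ is at most $4\Lambda L_\zeta$. On $\Omega'$ we have $h(\tau,z)\le\eps Mm_\zeta/(z-\zeta)$, so $w(\Omega')\le m_\zeta/2$ by \eqref{thresh}. Altogether,
\[
m\le(1+4\Lambda)L_\zeta+\tfrac12m_\zeta .
\]
Apply this at time $\tau-t$, multiply by $e^{-\zeta t}$ and take the supremum over $t\ge0$. Both $e^{\zeta\tau}L_\zeta$ and $e^{\zeta\tau}m_\zeta$ are nondecreasing, so we obtain $m_\zeta\le2(1+4\Lambda)L_\zeta$. Letting $\zeta_0\to0$ gives
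\[
m(\tau)\le2(1+4\Lambda)\|\alpha\|\qquad(\tau\in\R).
\]
Thus $\alpha\neq0$. Multiplying $w$ by a constant, we may assume that $\|\alpha\|=1$, and then $1\le m\le C$.

\smallskip\emph{Conclusion.} Put $\bar\vt=\bar a/(1+\eps)$. The operator $z^{-1}Q$ has norm at most $\kappa_+I$ on measures. Hence
\[
\bar w=\alpha+\eps\bar\vt\,z^{-1}Q\bar w
\]
has a unique solution, which is nonnegative and satisfies $1\le\|\bar w\|\le2$. Since $z\bar w=\eps\bar\vt Q\bar w$, the mean of $a$ with respect to $\bar w/\|\bar w\|$ is $\bar a-\eps\bar\vt=\bar\vt$. Subtracting the equation for $\bar w$ from \eqref{rep} gives
\[
\sup_\R\|w-\bar w\|\le\tfrac16\sup_\R\|w-\bar w\|+2\eps\kappa_+I\sup_\R|b| .
\]
Together with Lemma~\ref{L5}, this implies
\[
\sup_\R|Z|\le C\sup_\R|A-\bar\vt|\le C\sup_\R\|w-\bar w\|\le C\eps\sup_\R|Z| .
\]
For small $\eps$ we conclude that $Z\equiv0$ and $u\equiv\bar N\bar w/\|\bar w\|$.

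So every limit solution is stationary, has the stated masses and gives positive mass to $\Omega_a$. By Duhamel's formula, the corresponding limit of $v$ is $\delta^{-1}(2-a/\bar\vt)u$. If $\Omega_a=\{\bar x\}$, then $\alpha=\delta_{\bar x}$ and there is only one limit solution. This gives convergence and uniqueness.
\end{proof}

\subsection{Loss of stability}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\kappa\equiv1$, $q=(\frac1{100},\frac{99}{100})$ and
\[
\Delta=\tfrac{24}{25}\eps,\qquad a_1=\tfrac34+\tfrac34\Delta,\qquad a_2=\tfrac34-\tfrac14\Delta .
\]
Then $\frac12<a_2<a_1<1$. The fraction $x=u(\{1\})/N$ satisfies
\begin{equation}\label{x}
x'=\Delta x(1-x)+\eps\vt\big(\tfrac1{100}-x\big).
\end{equation}
This equation closes \eqref{planar}, with $A=a_2+\Delta x$. At an equilibrium with $N>0$ we have $\vt=A$. The right-hand side of \eqref{x} is then a quadratic in $x$, positive at $0$ and negative at $1$. So there is exactly one such equilibrium, namely $(x,N,\vt)=(\frac14,\frac\delta2,\frac34)$. Its Jacobian matrix is
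\[
\begin{pmatrix}-k_1&0&-k_2\\ \delta\Delta/2&0&-\delta/2\\ -\delta\Delta/4&3/8&-\delta/2\end{pmatrix},
\qquad k_1=\tfrac{27}{100}\eps,\quad k_2=\tfrac6{25}\eps .
\]
The characteristic polynomial $\lambda^3+b_2\lambda^2+b_1\lambda+b_0$ has the positive coefficients
\[
b_2=k_1+\frac\delta2,\qquad b_1=\delta\Big(\frac3{16}+\frac{k_1}2-\frac{k_2\Delta}4\Big),\qquad b_0=\frac{3\delta}{16}(k_1+k_2\Delta).
\]
Therefore
\[
\lim_{\delta\to0}\frac{b_1b_2-b_0}\delta\le\frac{k_1^2}2-\frac3{16}k_2\Delta=(0.03645-0.0432)\,\eps^2<0 .
\]
Fix $\delta=d/p$ so small that $b_1b_2<b_0$. By Lemma~\ref{LB}, the equilibrium is unstable and attracts only a null set. The preimage of this set under the submersion $(u_1^0,u_2^0)\mapsto(x,N,\vt)$ is also null.

Suppose finally that $\vt$ converges. For each fixed $\vt>0$, the right-hand side of \eqref{x} has one zero in $[0,1]$, where it changes from positive to negative. Hence $x$ converges. As $\vt''$ is bounded, $\vt'\to0$, and \eqref{planar} shows that $N$ converges. Its limit is positive by Lemma~\ref{L3}, since $A\ge a_2>\frac12$. The solution therefore tends to the equilibrium, so its initial value lies in the null set above.
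\end{proof}

\section{Discussion}\label{sec:disc}

In the absence of mutations, the self-renewal fraction alone determines the set on which the cells concentrate, whatever the other coefficients. Whether the surviving population comes to rest is a separate question. A single winning clone always does. Clones of equal self-renewal can oscillate only if they differ both in proliferation and in clearance, and only if their clearance rates differ by more than the factor $2\bar a/(2\bar a-1)$. In the example of Theorem~\ref{T2}, a rapidly dividing clone with long-lived mature cells competes with a slowly dividing clone whose mature cells are cleared quickly. Thus clonal heterogeneity can destabilise a two-stage system, although each clone on its own is globally stable.

Sufficiently rare mutations preserve global convergence. They cause oscillations in Theorem~\ref{T4}, where the mutation rate is comparable to the difference in self-renewal and mature cells are long-lived.

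Some questions remain. The threshold \eqref{H} is sharp when $p$ is unrestricted, but we have not determined the best condition on the range of $p$ when $d$ is unrestricted. Theorem~\ref{T3} does not give the optimal $\eps_0$, and it assumes constant $p,d,K$ and a strictly positive mutation kernel. Models with more than two maturation stages are not covered.

\section{Appendix}

\subsection{Inversion of a mixture of exponentials}

\begin{lemma}\label{LA}
Let $\mu\neq0$ be a finite nonnegative measure on $\Omega$. Put $j(t)=\int e^{-d(x)t}\mu(\D x)$, $\alpha=1/\|\mu\|$ and $\beta=(\int d^{-1}\D\mu)^{-1}$. There is a finite nonnegative measure $\nu$ on $[d_{\min},d_{\max}]$ with the following property. If $\varphi$ is bounded and continuous on $\R$ and $\rho(t)=\int_0^\infty j(\tau)\varphi(t-\tau)\,\D\tau$, then
\[
\varphi(t)=\alpha\rho'(t)+\beta\rho(t)+\int\Big(\rho(t)-\int_0^\infty\ell e^{-\ell\tau}\rho(t-\tau)\,\D\tau\Big)\nu(\D\ell).
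\]
\end{lemma}

\begin{proof}
The Laplace transform $\hat\jmath(\lambda)=\int(\lambda+d)^{-1}\D\mu$ is a nonzero Stieltjes function. By \cite[Theorems 6.2 and 7.3]{SSV}, its reciprocal is a complete Bernstein function, which means that
\[
\frac1{\hat\jmath(\lambda)}=\beta+\alpha\lambda+\int_{(0,\infty)}\frac\lambda{\lambda+\ell}\,\nu(\D\ell),\qquad \nu\ge0,\quad\int\frac{\nu(\D\ell)}{1+\ell}<\infty .
\]
The constants $\beta$ and $\alpha$ are identified by letting $\lambda\to0$ and $\lambda\to\infty$. The function $1/\hat\jmath$ is holomorphic outside $[-d_{\max},-d_{\min}]$ and real on the rest of the real axis. By the Stieltjes inversion formula, $\nu$ is carried by $[d_{\min},d_{\max}]$, and hence is finite. Multiplying by $\hat\jmath$ and inverting the Laplace transform gives an identity of finite measures on $[0,\infty)$:
\[
\delta_0=\alpha\big(j(0)\delta_0+j'\big)+\beta j+\int\big(j-\ell e^{-\ell\,\cdot}*j\big)\,\nu(\D\ell).
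\]
Convolution with $\varphi$ proves the lemma.
\end{proof}

\subsection{An instability criterion}

\begin{lemma}\label{LB}
Suppose that an equilibrium of a smooth vector field in $\R^3$ has characteristic polynomial $\lambda^3+b_2\lambda^2+b_1\lambda+b_0$, with all $b_i>0$ and $b_1b_2<b_0$. Then it is unstable, and the points whose orbits converge to it lie on countably many $C^1$ curves.
\end{lemma}

\begin{proof}
The polynomial is positive at $-b_2$, so it has a real root below $-b_2$. The other two roots have positive sum and positive product, and hence positive real parts. The equilibrium is therefore hyperbolic, with a one-dimensional local stable manifold. Every point attracted to it lies in the preimage of this manifold under the time-$n$ map for some $n\in\mathbb N$.
\end{proof}

\end{document}
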